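\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\D}{\mathsf D}
\def\al{\alpha}
\def\be{\beta}

\begin{document}

\title[Differentially algebraic series modulo prime powers]
{Differentially algebraic series modulo prime powers:
the rigid case and Tutte's series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In [{\it J. Phys. A} {\bf49} (2016), 074001], Boukraa and Maillard
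conjecture that Tutte's generating function for properly four-coloured
planar triangulations is algebraic modulo prime powers. We prove this
for any number of colours and any modulus, and more generally for the
Potts model on planar maps and triangulations. For four colours and
$p\ge7$, we show that the exact degree modulo $p^\al$ is
$p^{\al-1}(p^2-1)/12$. Experiments of Guttmann, Jensen, Maillard and
Pantone suggest that such reductions are typical of differentially
algebraic series with integer coefficients. We confirm this whenever
the linearised differential equation has no non-zero solution
modulo~$p$, and in that case the degree does not depend on~$\al$. This
covers all series defined by a recursive differential equation over
the integers and, for almost all~$p$, all divergent series with integer
coefficients that satisfy an equation of the first order.
\end{abstract}

\maketitle

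\section{Introduction}
\label{sec:intro}

For a prime $p$, a series $F\in\Z_p[[z]]$ and a positive integer $\al$,
let $d_\al(F)$ be the least degree over $\Q_p(z)$ of an algebraic series
in $\Z_p[[z]]$ that is congruent to $F$ modulo $p^\al$. We put
$d_\al(F)=\infty$ if there is no such series, and otherwise call $F$
{\it algebraic modulo}~$p^\al$. In the latter case $F$ satisfies a
polynomial equation modulo $p^\al$, and, by a theorem of Christol
\cite{Chr} and of Denef and Lipshitz \cite{DL}, its coefficients modulo
$p^\al$ are generated by a finite $p$-automaton. Diagonals of rational
functions over $\Z_p$ have this property. Much less is known about
solutions of non-linear differential equations.

The classical combinatorial example of such a solution is Tutte's series
$H(q;z)=\sum_{n\ge2}h_n(q)z^n$. Here $h_2(q)=q(q-1)$, while for $n\ge3$
the polynomial $h_n(q)$ counts the properly $q$-coloured rooted planar
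triangulations with $n$ vertices, multiple edges being allowed. Tutte
\cite{Tutte} proved that
\begin{equation} \label{eq:Tutte}
2q^2(1-q)z+(qz+10H-6zH')H''+q(4-q)(20H-18zH'+9z^2H'')=0.
\end{equation}
Boukraa and Maillard \cite{BoMa} examined the series
$$H(4;z)=12z^2+24z^3+168z^4+1656z^5+\cdots$$
for the primes up to $19$, and conjectured that it satisfies a polynomial
equation modulo (almost) every prime and every prime power. Guttmann,
Jensen, Maillard and Pantone \cite{GJMP} observed the same behaviour for
$q=5$ and for divergent solutions of several other equations. They
suggested that it is the usual behaviour of differentially algebraic
series with integer coefficients. Some hypothesis is certainly needed:
the series $\sum z^{n^2}$ is differentially algebraic, but the set of
squares is not automatic.

In this paper we prove the conjecture of Boukraa and Maillard, and we
establish the expectation of \cite{GJMP} under a condition which is easy
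to check. We show in Theorem~\ref{thm:Potts} in Section~\ref{sec:main}
that, for all integers $q$ and $N\ge1$, the series $H(q;z)$ is congruent
modulo $N$ to an algebraic series with integer coefficients, and that
the same is true of the Potts generating functions of planar maps and of
triangulations. For $q=4$ and $p\ge7$, Theorem~\ref{thm:degree} gives
the exact degree,
\begin{equation} \label{eq:degree}
d_\al\big(H(4;z)\big)=p^{\al-1}\,\frac{p^2-1}{12}.
\end{equation}

The condition just mentioned is {\it rigidity\/}: the equation obtained
by linearising along $F$ should have no non-zero solution in $\Fp((z))$.
By Theorem~\ref{thm:rigid} in Section~\ref{sec:lift}, a rigid solution
is, modulo every power of $p$, a polynomial in one fixed algebraic
series, so that $d_\al(F)=d_1(F)<\infty$ for all~$\al$. This applies at
every prime to every series defined by a recursive differential equation
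over $\Z$. It applies at almost every prime to every divergent series in
$\Z[[z]]$ satisfying a first-order equation (see
Corollaries~\ref{cor:ind} and~\ref{cor:rec}).

The earlier results for non-linear equations that we know of treat
particular equations, or particular shapes of equation; see for instance
\cite{Klazar,KKM,KM3}. Closest to ours is the paper \cite{KM} of
Krattenthaler and M\"uller. The differential equation for the free
subgroup numbers studied there collapses modulo $p$ to an algebraic
equation. They lift this equation to characteristic zero, take its root
$\Phi(z)$ as a ``basic series'', and correct it one power of $p$ at a
time without leaving the field generated by $\Phi(z)$. We take this idea
from them. It is related to the differential version of Hensel's lemma
due to Dwork and Robba \cite{DR}. What we add is that the collapse need
not be assumed: every differential equation becomes an algebraic system
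modulo $p$ once the exponents are sorted into residue classes, and
rigidity says precisely that this system is non-singular.

Tutte's series requires a different supply of algebraic approximations,
since \eqref{eq:degree} shows that no single basic series can serve for
all~$\al$. We obtain them from the theorem of Bernardi and
Bousquet-M\'elou \cite{BBM} that the Potts model is algebraic at
$q=2+2\cos(j\pi/m)\ne0,4$, by interpolating in~$q$. Recovering $p$-adic
information from values at roots of unity is familiar from Habiro's work
\cite{Hab}. For \eqref{eq:degree}, we identify the case $q=4$ of
\eqref{eq:Tutte} with Chazy's equation, and then use the lifting idea
again to compare basic series with the Igusa tower.

Section~\ref{sec:prel} describes the rings in which the lifting takes
place, and Section~\ref{sec:aux} collects the auxiliary results. We do
not characterise all differentially algebraic series that are algebraic
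modulo $p^\al$, and we determine the degree of Tutte's series only for
$q=4$.

\section{Some preliminaries on algebraic series modulo prime powers}
\label{sec:prel}

Let $\cO$ be the localisation of $\Z_p[[z]]$ at the prime ideal $(p)$.
It is a discrete valuation ring with uniformiser $p$, it is stable under
$d/dz$, and
$$\cO_\al:=\cO/p^\al\cO=(\Z/p^\al\Z)((z)).$$
A bar denotes reduction modulo $p$. By a {\it Cohen subring} of
$\cO_\al$ we mean a local subring whose maximal ideal is generated
by~$p$. Each non-zero element of such a ring is a power of $p$ times a
unit, and its residue field is a subfield of $\Fp((z))$.

Let $\xi\in\cO_\al$ be such that $\bar\xi$ is not a $p$-th power. Then
$\Fp((z))$ is separable over $\Fp(\bar\xi)$. We write $\cR_\xi$ for the
ring of quotients $f(\xi)/g(\xi)$ with $f,g\in\Z[y]$ and $\bar g\ne0$.

\begin{lemma} \label{lem:Cohen}
Let $k$ and $k'$ be finite extensions of\/ $\Fp(\bar\xi)$ inside
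$\Fp((z))$, and let $d$ be the degree of~$k$.

{\em(i)} There is exactly one Cohen subring $\cC_\xi(k)$ of $\cO_\al$
which contains $\xi$ and has residue field $k$. If $\Phi\in\cC_\xi(k)$
and $k=\Fp(\bar\xi,\bar\Phi)$, then
$\cC_\xi(k)=\sum_{i=0}^{d-1}\cR_\xi\Phi^i$.

{\em(ii)} We have $\cC_\xi(k)\cap\cC_\xi(k')=\cC_\xi(k\cap k')$.

{\em(iii)} If $k\subseteq k'$, then an $\cR_\xi$-automorphism of
$\cC_\xi(k')$ which induces the identity on $k$ is the identity on
$\cC_\xi(k)$.
\end{lemma}

\begin{proof}
Choose a generator of $k$, and lift its minimal polynomial to a monic
polynomial over $\cR_\xi$. By Hensel's lemma, the lifted polynomial has
exactly one root $\Phi_0\in\cO_\al$ reducing to the generator. An element
$\sum_{i<d}b_i\Phi_0^i$ of $\cR_\xi[\Phi_0]$ reduces to zero only if all
$b_i$ lie in $p\cR_\xi$. Hence $\cR_\xi[\Phi_0]$ is a Cohen subring with
residue field~$k$.

Let $\cC$ be any Cohen subring which contains $\xi$ and whose residue
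field contains $k$. It contains $\cR_\xi$ and, by Hensel's lemma in
$\cC$, also $\Phi_0$. Suppose that its residue field equals $k$, and let
$\Phi\in\cC$ reduce to a generator. Then
$\cC=\sum_{i<d}\cR_\xi\Phi^i+p\,\cC$, and by iterating this $\al$ times
we get $\cC=\sum_{i<d}\cR_\xi\Phi^i$. This proves (i), and shows that
$\cC_\xi(k)$ increases with $k$. Part (iii) follows from the uniqueness
of $\Phi_0$.

For (ii), let $c$ belong to the left-hand side, and suppose that
$c\equiv c_\be$ modulo $p^\be$, where $c_\be\in\cC_\xi(k\cap k')$ and
$0\le\be<\al$. Then $c-c_\be=p^\be b=p^\be b'$ with $b\in\cC_\xi(k)$ and
$b'\in\cC_\xi(k')$. Since $\be<\al$, we have $\bar b=\bar b'$, and this
element lies in $k\cap k'$. Adding $p^\be$ times a lift of it to $c_\be$
yields $c_{\be+1}$. After $\al$ steps we reach~$c$.
\end{proof}

Let $k\subset\Fp((z))$ have finite degree $d$ over $\Fp(z)$. Being
separable over $\Fp(z)$, the field $k$ is stable under $d/dz$. A {\it
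basic series} for $k$ is an algebraic series $\Phi\in\Z_p[[z]]$ of degree
$d$ over $\Q_p(z)$ such that $k=\Fp(z,\bar\Phi)$.

\begin{lemma} \label{lem:basic}
{\em(i)} Let $K$ be a subfield of the field of fractions of $\cO$, of
finite degree over $\Q_p(z)$. Then $K\cap\cO$ is stable under $d/dz$,
its residue field $k$ satisfies $[k:\Fp(z)]\le[K:\Q_p(z)]$, and its image
in $\cO_\al$ is $\cC_z(k)$.

{\em(ii)} Every finite extension $k$ of\/ $\Fp(z)$ inside $\Fp((z))$ has
a basic series. If\/ $\Phi$ is one, then $\Q_p(z,\Phi)\cap\cO$ has
residue field~$k$.

{\em(iii)} For $F\in\Z_p[[z]]$, the number $d_\al(F)$ is the least degree
$d$ of a field $k$ such that $F$ modulo $p^\al$ lies in $\cC_z(k)$. If
$\Phi$ is a basic series for such a field, then
\begin{equation} \label{eq:poly}
F(z)\equiv\sum_{i=0}^{d-1}b_i(z)\Phi^i(z)\pmod{p^\al},
\qquad b_i(z)\in\Q(z)\cap\Z_p((z)).
\end{equation}
\end{lemma}

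\begin{proof}
(i) The field $K$ is stable under $d/dz$, and $K\cap\cO$ is a valuation
ring of $K$ with uniformiser $p$. Its residue degree is at most the
degree of $K$, and its image in $\cO_\al$ is a Cohen subring. Now apply
Lemma~\ref{lem:Cohen}(i).

(ii) The inclusion $k\subset\Fp((z))$ defines an unramified place of $k$
of degree one above $z=0$. By weak approximation, some $\varphi\in k$
takes the value $0$ at this place and the value $1$ at all other places
above $z=0$. The characteristic polynomial of $\varphi$ over $\Fp(z)$ is
regular at $z=0$, where it becomes $y(y-1)^{d-1}$. In particular,
$\varphi$ is a simple root, and so it generates $k$. Clear denominators
by a polynomial that does not vanish at $0$, and lift the result to
$A\in\Z[z,y]$ with $\deg_yA=d$ and $A(0,0)=0$. As $A_y(0,0)$ is prime to
$p$, there is a unique $\Phi\in z\Z_p[[z]]$ with $A(z,\Phi)=0$, and
$\bar\Phi=\varphi$. The remaining assertions follow from the inequality
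in~(i).

(iii) If $F$ is congruent to an algebraic series $\Psi$, apply (i) to
$K=\Q_p(z,\Psi)$. Conversely, suppose that $F$ modulo $p^\al$ lies in
$\cC_z(k)$. By (i), (ii) and Lemma~\ref{lem:Cohen}(i), it is a
combination of $1,\Phi,\dots,\Phi^{d-1}$ with coefficients in $\cR_z$.
Each denominator has the form $z^mg_1+pg_2$ with $p\nmid g_1(0)$.
Expanding its reciprocal in powers of $p$, we obtain \eqref{eq:poly}.
The polar part of the right-hand side vanishes modulo $p^\al$. If we
remove it, we are left with a series in $\Z_p[[z]]\cap\Q_p(z,\Phi)$
congruent to~$F$.
\end{proof}

Finally, we fix our terminology for differential equations. Let
$\theta=z\,d/dz$. For $\cP\in\Z_p[z,y_0,\dots,y_s]$, we write
$\cP[F]=\cP(z,F,\theta F,\dots,\theta^sF)$. Up to a power of $z$, every
algebraic differential equation over $\Z_p$ has the form $\cP[F]=0$. The
{\it linearisation} along a solution $F\in\Z_p[[z]]$ is the operator
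\begin{equation} \label{eq:L}
L=\sum_{i=0}^s\frac{\partial\cP}{\partial y_i}[F]\;\theta^i.
\end{equation}
We call the solution $F$ {\it rigid at\/} $p$ if $\bar L$ is injective on
$\Fp((z))$. If $L\ne0$, we may write $L=\sum_{m\ge v}z^m\iota_m(\theta)$
with polynomials $\iota_m$ and $\iota_v\ne0$. We call $\iota=\iota_v$ the
{\it indicial polynomial}.

\section{Auxiliary results}
\label{sec:aux}

Lemma~\ref{lem:modp} below starts the lifting procedure of the next
section. Lemma~\ref{lem:interp} takes its place for the Potts model, and
Lemmas~\ref{lem:Chazy} and~\ref{lem:deg1} prepare the proof of
\eqref{eq:degree}.

We use B\'ezout's theorem in the following form. If $n$ polynomials in
$n$ variables over a field have a common zero at which their Jacobian
matrix is invertible, then this zero generates an algebraic extension
whose degree is at most the product of the degrees of the polynomials.
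The second half of the next proof is a $p$-curvature argument.

\begin{lemma} \label{lem:modp}
Let $F$ be a solution of $\cP[F]=0$ which is rigid at $p$, and let
$\delta$ be the total degree of $\cP$ in $y_0,\dots,y_s$. Then $\bar F$
is algebraic over $\Fp(z)$, of degree at most $\delta^p$. If $s\ge1$ and
$(\partial\cP/\partial y_s)[F]\not\equiv0$ modulo $p$, then the degree is
at most $\delta(2p\delta)^s$.
\end{lemma}

\begin{proof}
We work modulo $p$ throughout. Write $\bar F=\sum_{r=0}^{p-1}z^rF_r$ with
$F_r\in\Fp((z^p))$. Since $\theta$ annihilates $\Fp((z^p))$, we have
$\theta^i\bar F=\sum_rr^iz^rF_r$. Define polynomials
$\cP_r\in\Fp[z^p][Y_0,\dots,Y_{p-1}]$, of degree at most $\delta$ in the
$Y$'s, by
$$
\cP\Big(z,\sum_rz^rY_r,\sum_rrz^rY_r,\dots,\sum_rr^sz^rY_r\Big)
=\sum_{r=0}^{p-1}z^r\,\cP_r(Y_0,\dots,Y_{p-1}).
$$
Then $(F_0,\dots,F_{p-1})$ is a common zero of $\cP_0,\dots,\cP_{p-1}$.
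By the chain rule, the Jacobian matrix at this zero is the matrix of the
$\Fp((z^p))$-linear map $\bar L$ in the basis $1,z,\dots,z^{p-1}$ of
$\Fp((z))$. It is invertible by rigidity, and the first assertion
follows.

For the second assertion, let $S=\partial\cP/\partial y_s$, and extend
$\theta$ to a derivation of $\Fp(z)[y_0,\dots,y_s,S^{-1}]$ by requiring
that $\theta y_i=y_{i+1}$ for $i<s$ and $\theta\cP=0$. The derivation
$S\theta$ maps polynomials to polynomials and raises their degree by at
most $\delta-1$. By induction, $S^{2n}\theta^ny_i$ is a polynomial of
degree at most $1+2n(\delta-1)$. Thus the polynomials
$$Q_i=S^{2p}(\theta^p-\theta)y_i,\qquad 0\le i<s,$$
have degree at most $2p\delta$. As $\theta^p=\theta$ on $\Fp((z))$, the
point $(\bar F,\theta\bar F,\dots,\theta^s\bar F)$ is a common zero of
$\cP,Q_0,\dots,Q_{s-1}$. It remains to show that the Jacobian matrix is
invertible there.

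Let $\mathcal A=\Fp(z)[y_0,\dots,y_s,S^{-1}]/(\cP)$. Evaluation at our
point commutes with $\theta$, and makes $\Fp((z))$ an
$\mathcal A$-module. Let $T$ be the space of $\Fp(z)$-linear derivations
$\eta:\mathcal A\to\Fp((z))$. Since $S$ is invertible, such a derivation
is determined by its values at $y_0,\dots,y_{s-1}$. The map
$\nabla\eta=\theta\circ\eta-\eta\circ\theta$ preserves $T$. Left and
right composition commute, so that
$$(\nabla^p-\nabla)\eta=-\eta\circ(\theta^p-\theta).$$
A non-zero vector in the kernel of the Jacobian matrix yields a non-zero
$\eta\in T$ for which the right-hand side vanishes at
$y_0,\dots,y_{s-1}$, and hence vanishes identically. Since
$\nabla^p-\nabla=\prod_{a\in\Fp}(\nabla-a)$, there are then a non-zero
$\eta_1\in T$ and an integer $a$ with $\nabla\eta_1=a\eta_1$. The
derivation $\eta_2=z^{-a}\eta_1$ commutes with $\theta$. Consequently,
$y=\eta_2(y_0)$ satisfies $\theta^iy=\eta_2(y_i)$ for $0\le i\le s$. It
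follows that $y\ne0$ and $\bar Ly=\eta_2(\cP)=0$, contrary to rigidity.
\end{proof}

\begin{lemma} \label{lem:interp}
Let $\mathbf x$ be a finite set of variables, and let
$F(q)\in\Z[q,\mathbf x][[z]]$. Suppose that $F(2+2\cos(j\pi/m))$ is
algebraic over $\C(\mathbf x,z)$ for all integers $0<j<m$. Then, for all
integers $q_0$ and $N\ge1$, the series $F(q_0)$ is congruent modulo $N$
to a series in $\Z[\mathbf x][[z]]$ which is algebraic over
$\Q(\mathbf x,z)$.
\end{lemma}

\begin{proof}
Define $U_m\in\Z[q]$ by $U_0=0$, $U_1=1$ and $U_{m+1}=(q-2)U_m-U_{m-1}$.
Then $U_m(2+2\cos\phi)=\sin m\phi/\sin\phi$, and therefore
$$U_m(q)=\prod_{j=1}^{m-1}\big(q-2-2\cos(j\pi/m)\big),\qquad m\ge1.$$
The recurrence can be run backwards over $\Z$, so the sequence
$(U_m(q_0))_{m\ge0}$ is purely periodic modulo $N$. As $U_0=0$, we may
choose $m\ge2$ with $N\mid U_m(q_0)$.

Dividing each coefficient of $F(q)$ by the monic polynomial $U_m(q)$, we
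obtain
$$F(q)=U_m(q)\widetilde F(q)+\sum_{i=0}^{m-2}q^iA_i,$$
with $\widetilde F(q)\in\Z[q,\mathbf x][[z]]$ and
$A_i\in\Z[\mathbf x][[z]]$. We substitute the $m-1$ distinct roots of
$U_m$ and invert the resulting Vandermonde matrix. This expresses each
$A_i$ as a complex linear combination of algebraic series. So $A_i$ is
algebraic over $\C(\mathbf x,z)$ and, having rational coefficients, over
$\Q(\mathbf x,z)$. Finally, $F(q_0)\equiv\sum_iq_0^iA_i$ modulo~$N$.
\end{proof}

Let $E_2=1-24\sum_{n\ge1}\sigma_1(n)t^n$, $E_4$ and $E_6$ be the
Eisenstein series with constant term $1$, in the variable $t$, and put
$\D=t\,d/dt$. We recall Ramanujan's equations
$$
\D E_2=\tfrac1{12}(E_2^2-E_4),\quad
\D E_4=\tfrac13(E_2E_4-E_6),\quad
\D E_6=\tfrac12(E_2E_6-E_4^2),
$$
and their consequence, Chazy's equation
$\D^3E_2=E_2\D^2E_2-\frac32(\D E_2)^2$; see \cite[Sec.~5]{Zag}. The
substitution
\begin{equation} \label{eq:z}
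z=\frac{\D E_2}{24}=\frac{E_2^2-E_4}{288}=-t-6t^2-12t^3-\cdots
\end{equation}
is invertible over $\Z$, and we use it to identify $\Z[[z]]$ with
$\Z[[t]]$. Primes continue to denote derivatives with respect to~$z$.

\begin{lemma} \label{lem:Chazy}
The series $G=z+H(4;z)$ satisfies
\begin{equation} \label{eq:G}
G=\frac{5E_2^3-6E_2E_4+E_6}{2160}\qquad\text{and}\qquad G'=E_2.
\end{equation}
\end{lemma}

\begin{proof}
For $q=4$, Equation \eqref{eq:Tutte} becomes
\begin{equation} \label{eq:G4}
(10G-6zG')\,G''=96z.
\end{equation}
It has only one solution of the form $z+\sum_{n\ge2}g_nz^n$, because
comparison of the coefficients of $z^{n-1}$ determines $4n(n-1)g_n$ in
terms of the earlier coefficients.

Define $\widetilde G$ by $10\widetilde G=4\D z+6zE_2$. Ramanujan's
equations give $4\D z=(E_2^3-3E_2E_4+2E_6)/432$, so that $\widetilde G$
is the quotient displayed in \eqref{eq:G}. Chazy's equation reads
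$\D^2z=E_2\D z-36z^2$. Hence
$$10\,\D\widetilde G=4\D^2z+6E_2\D z+144z^2=10E_2\D z,$$
that is, $\widetilde G'=E_2$. Therefore $\widetilde G''=24z/\D z$, while
$10\widetilde G-6z\widetilde G'=4\D z$. So $\widetilde G$ solves
\eqref{eq:G4}. As $\widetilde G=z+O(z^2)$, it equals~$G$.
\end{proof}

\begin{lemma} \label{lem:deg1}
For $p\ge5$, the field $k_1=\Fp(\bar E_4,\bar E_6)$ contains $z$ and has
degree $(p^2-1)/12$ over $\Fp(z)$.
\end{lemma}

\begin{proof}
Give $X$ and $Y$ the weights $4$ and $6$. By Swinnerton-Dyer
\cite[Theorem~2]{SD}, there are coprime weighted homogeneous polynomials
$A,B\in\Fp[X,Y]$, of weights $p-1$ and $p+1$, such that
$$\Fp[\bar E_4,\bar E_6]\cong\Fp[X,Y]/(A-1)\qquad\text{and}\qquad
\bar E_2=B(\bar E_4,\bar E_6).$$
By \eqref{eq:z}, we have $z=f(\bar E_4,\bar E_6)$, where
$f=(B^2-XA^2)/288$ is weighted homogeneous of weight $2p+2$ and coprime
to~$A$.

Consider $\Lambda=\Fp(z)[X,Y]/(A-1,f-z)$, which is a localisation of the
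domain $\Fp[\bar E_4,\bar E_6]$. Substitute $X=u^4$ and $Y=v^6$. Then $A$
and $f$ become forms of degrees $p-1$ and $2p+2$ without a common
non-trivial zero. By B\'ezout's theorem, $\Fp(z)[u,v]/(A-1,f-z)$ has
dimension $(p-1)(2p+2)$ over $\Fp(z)$. This ring is free of rank $24$
over $\Lambda$, so $\Lambda$ has dimension $(p^2-1)/12$. Being a domain
of finite dimension, $\Lambda$ is a field, and thus equals~$k_1$.
\end{proof}

\section{A lifting procedure for rigid equations}
\label{sec:lift}

We now show that, for a rigid solution, the field generated by the
reduction modulo $p$ suffices for all powers of $p$. The successive
corrections follow the pattern of the generating function argument
in~\cite{KM}.

\begin{theorem} \label{thm:rigid}
Let $F\in\Z_p[[z]]$ be a solution of $\cP[F]=0$ which is rigid at $p$.
Then $k=\Fp(z,\bar F)$ has finite degree $d$ over $\Fp(z)$. If\/ $\Phi$
is a basic series for $k$, then, for every positive integer $\al$, the
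series $F$ is congruent modulo $p^\al$ to a polynomial in $\Phi$ of
degree less than $d$ with coefficients in $\Q(z)\cap\Z_p((z))$. In
particular, $d_\al(F)=d$ for all~$\al$.
\end{theorem}

\begin{proof}
The degree $d$ is finite by Lemma~\ref{lem:modp}. Since $k$ is stable
under $\theta$, it contains the coefficients of $\bar L$, and $\bar L$
maps $k$ into itself. This map is injective and linear over the subfield
$k^p$, over which $k$ has finite dimension. It is therefore bijective.
Together with the injectivity of $\bar L$ on $\Fp((z))$, this shows that
\begin{equation} \label{eq:descent}
b\in\Fp((z))\ \text{ and }\ \bar Lb\in k\qquad\text{imply}\qquad b\in k.
\end{equation}

Let $K=\Q_p(z,\Phi)$. By Lemma~\ref{lem:basic}, the ring $K\cap\cO$ is
stable under $\theta$ and has residue field $k$. We construct
$F_\be\in K\cap\cO$ with $F\equiv F_\be$ modulo $p^\be$, for
$\be=1,2,\dots$. For $F_1$ we take any lift of $\bar F$. Given $F_\be$,
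write $F=F_\be+p^\be B$ with $B\in\cO$. Taylor expansion gives
$$0=\cP[F]\equiv\cP[F_\be]+p^\be LB\pmod{p^{\be+1}},$$
since $2\be\ge\be+1$, and since the linearisations along $F$ and along
$F_\be$ agree modulo $p$. Hence $-p^{-\be}\cP[F_\be]$ belongs to
$K\cap\cO$, and its reduction is $\bar L\bar B$. By \eqref{eq:descent},
we have $\bar B\in k$. We choose a lift $B_0\in K\cap\cO$ of $\bar B$ and
put $F_{\be+1}=F_\be+p^\be B_0$.

Thus $F$ modulo $p^\al$ lies in $\cC_z(k)$ for every $\al$. Any field
with this property contains $\bar F$, and hence contains $k$. Now
Lemma~\ref{lem:basic}(iii) finishes the proof.
\end{proof}

\begin{remark}
For the equation treated in \cite{KM}, the operator $\bar L$ is
multiplication by a non-zero series, so that the solution is rigid. The
analysis in \cite{KM} also identifies the denominators of the
coefficients, which Theorem~\ref{thm:rigid} does not do. We note also the
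case $d=1$ of the theorem: if the coefficient sequence of a rigid
solution is ultimately periodic modulo $p$, then it is so modulo every
power of~$p$.
\end{remark}

\section{The main results}
\label{sec:main}

We first apply Theorem~\ref{thm:rigid} to series with integer
coefficients, in Corollaries~\ref{cor:ind} and~\ref{cor:rec}, which are
illustrated by Example~\ref{ex:PI}. Coloured maps are the subject of
Theorems~\ref{thm:Potts} and~\ref{thm:degree}, each of which is likewise
followed by an example.

\begin{corollary} \label{cor:ind}
Let $F\in\Z[[z]]$ satisfy $\cP[F]=0$, where $\cP\in\Z[z,y_0,\dots,y_s]$,
$s\ge1$, and $(\partial\cP/\partial y_s)[F]\ne0$. Then there is a
constant $C$ with the following property. If the indicial polynomial has
no root modulo the prime $p$, then $F$ is rigid at $p$, and
$$d_\al(F)=d_1(F)\le Cp^s\qquad\text{for all }\al\ge1.$$
\end{corollary}

\begin{proof}
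If $y=az^n+\cdots$ is a non-zero element of $\Fp((z))$, with $a\ne0$,
then $\bar Ly=a\,\iota(n)z^{n+v}+\cdots\ne0$. So
Theorem~\ref{thm:rigid} applies. The second bound in Lemma~\ref{lem:modp}
holds for all but finitely many of the primes in question, and the
others are absorbed into~$C$.
\end{proof}

For diagonals modulo $p$, a degree bound that is polynomial in $p$ was
asked for by Deligne; see \cite{ABC} for the results on that question.

\begin{corollary} \label{cor:rec}
{\em(i)} Let $\mathcal G\in\Z[z,y_0,\dots,y_s]$ be such that each of its
monomials is divisible by $z$ or has degree at least two in
$y_0,\dots,y_s$. Then the unique solution $F\in z\Z[[z]]$ of
$F=\mathcal G[F]$ satisfies $d_\al(F)=d_1(F)<\infty$ for all primes $p$
and all~$\al$.

{\em(ii)} Let $F\in\Z[[z]]$ be a divergent series satisfying an algebraic
differential equation of the first order. Then $d_\al(F)=d_1(F)=O(p)$ for
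all but finitely many primes $p$ and all~$\al$.
\end{corollary}

\begin{proof}
In (i), the linearisation is $1$ plus an operator whose coefficients are
divisible by $z$. Hence $\iota=1$, and $F$ is rigid at every prime.

In (ii), the equation may be taken to have integer coefficients, since
$F$ has. Choose $\cP\ne0$ in $\Z[z,y_0,y_1]$ with $\cP[F]=0$ and of least
degree in $y_1$. This degree is positive, because algebraic series
converge, and so $(\partial\cP/\partial y_1)[F]\ne0$. By a theorem of
Malgrange \cite{Mal}, a formal solution converges if the leading
coefficient of \eqref{eq:L} is non-zero and its order in $z$ is minimal
among the orders of all the coefficients. As $F$ diverges, the
coefficient of $\theta^0$ has smaller order than that of $\theta^1$. Thus
$\iota$ is a non-zero constant, and Corollary~\ref{cor:ind} applies to
all primes not dividing it.
\end{proof}

\begin{example} \label{ex:PI}
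Let $F=z+49z^2+9800z^3+4412401z^4+\cdots$ be defined by
$$F=z+2z(25\theta^2-1)F+F^2.$$
Up to normalisation, this is the formal solution of the first Painlev\'e
equation which enters the asymptotic enumeration of maps of given genus;
see \cite{GLM}. By Corollary~\ref{cor:rec}(i), it is algebraic modulo
every prime power.

Take $p=3$. Let $F_r$ be the part of $\bar F$ with exponents congruent to
$r$ modulo $3$, and put $U=1+F_0$. The equation splits into
$$U^2=1+F_1F_2,\qquad UF_1=zU+F_2^2,\qquad UF_2=F_1^2.$$
With $T=F_1/U$, we find successively $F_2=UT^2$, $U^2(1-T^3)=1$ and
$T=zU$. So $T$ is the reduction of the series $\Phi=z+\cdots$ defined by
$\Phi^2(1-\Phi^3)=z^2$, and
$$F\equiv z^{-1}(\Phi+\Phi^2+\Phi^3)-1\pmod3.$$
The polynomial $y^2(1-y^3)-z^2$ is irreducible modulo $3$. Moreover, $T$
lies in $\mathbb F_3(z,\bar F)$, since this field is stable under
$\theta$. Hence $\Phi$ is a basic series of degree $5$, and $F$ is a
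polynomial of degree at most $4$ in $\Phi$ modulo every power of~$3$.
\end{example}

We turn to coloured maps. The indicial polynomial of \eqref{eq:Tutte} is
$q\,n(n-1)$ for $q\ne0$, so Corollary~\ref{cor:ind} gives no information
here. The Potts polynomial of a map $M$ with edge set $E$ is
$$P_M(q,\nu)=\sum_{S\subseteq E}q^{c(S)}(\nu-1)^{|S|},$$
where $c(S)$ is the number of components of the spanning subgraph with
edge set $S$. For a positive integer $q$, it counts the $q$-colourings of
the vertices, with a weight $\nu$ for each monochromatic edge. Let
$$\mathcal Z(q)=\frac1q\sum_MP_M(q,\nu)\,w^{v(M)}y^{r(M)}z^{e(M)}
\ \in\ \Z[q,\nu,w,y][[z]],$$
where $v(M)$, $r(M)$ and $e(M)$ are the number of vertices, the degree of
the root face, and the number of edges. The sum runs either over all
rooted planar maps, or over those in which every face other than the root
face has degree three. Bernardi and Bousquet-M\'elou \cite{BBM} proved
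that, if $q=2+2\cos(j\pi/m)$ with integers $j,m$ and $q\ne0,4$, then both
series $\mathcal Z(q)$ are algebraic over $\C(\nu,w,y,z)$, and $H(q;z)$
is algebraic over $\C(z)$.

\begin{theorem} \label{thm:Potts}
Let $q$ and $N\ge1$ be integers. Then each of the two series
$\mathcal Z(q)$ is congruent modulo $N$ to an algebraic series in
$\Z[\nu,w,y][[z]]$, and $H(q;z)$ is congruent modulo $N$ to an algebraic
series in $\Z[[z]]$. In particular, $H(q;z)$ and all specialisations of
$\mathcal Z(q)$ at integers $\nu,w,y$ are algebraic modulo every prime
power $p^\al$, and their coefficients modulo $p^\al$ form $p$-automatic
sequences.
\end{theorem}

\begin{proof}
The congruences follow from Lemma~\ref{lem:interp} and the theorem just
quoted. An algebraic series in $\Z[\nu,w,y][[z]]$ remains algebraic under
the substitution $\nu=\nu_0$: we divide an annihilating polynomial by the
largest possible power of $\nu-\nu_0$ before substituting. The same
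applies to $w$ and $y$. Automaticity then follows from \cite{Chr,DL}.
\end{proof}

The case $q=4$ is the conjecture of Boukraa and Maillard, with no
exceptional primes.

\begin{example}
In the proof of Lemma~\ref{lem:interp}, we have $U_m(4)=m$, so for four
colours one may take $m=N$. For five colours, $U_m(5)=1,3,8,21,\dots$
runs through every second Fibonacci number. Since $U_3(q)=(q-1)(q-3)$ and
$H(1;z)=0$, the choice $m=3$ gives
$$H(5;z)\equiv2H(3;z)\pmod8.$$
\end{example}

To find the exact degree for $q=4$, we need two facts about modular forms.
Let $p\ge5$, and let $j=1728E_4^3/(E_4^3-E_6^2)=t^{-1}+744+\cdots$. The
first fact, due to Serre \cite[Sec.~2.1]{Serre}, is that $E_2$ is
congruent modulo $p^\al$ to a modular form of level one with $p$-integral
coefficients. The second is Igusa's irreducibility theorem \cite{Igusa},
in the form given by Katz \cite[Ch.~4]{Katz}, \cite{Katz2}, applied at
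the generic point of the $j$-line:

\smallskip
\noindent{\it There is a local subring $\cV_\al$ of
$(\Z/p^\al\Z)((t))$ which is a finite \'etale Galois extension of $\cR_j$
with group $\Gamma_\al=(\Z/p^\al\Z)^\times/\{\pm1\}$. It contains the
reduction of every $p$-integral modular form of level one, and
$a\in\Gamma_\al$ multiplies the reduction of a form of weight $\kappa$ by
$a^\kappa$.}
\smallskip

\begin{theorem} \label{thm:degree}
For every prime $p\ge7$ and every positive integer $\al$, we have
$$d_\al\big(H(4;z)\big)=p^{\al-1}\,\frac{p^2-1}{12}.$$
\end{theorem}

\begin{proof}
By means of \eqref{eq:z}, we regard $\cV_\al$ as a subring of $\cO_\al$.
It is a Cohen subring, and its residue field $k_\al$ is Galois over
$\Fp(\bar\jmath)$ with group $\Gamma_\al$. Put $\omega=E_6/E_4$, so that
$a\in\Gamma_\al$ multiplies $\omega$ by $a^2$. The stabiliser of $\omega$
in $\cV_\al$ is therefore trivial, while that of $\bar\omega$ in $k_\al$
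has order $p^{\al-1}$. As $E_4=\omega^2j/(j-1728)$, the field
$\Fp(\bar\jmath,\bar\omega)$ is the field $k_1$ of Lemma~\ref{lem:deg1}.
Hence
\begin{equation} \label{eq:kal}
[k_\al:\Fp(z)]=p^{\al-1}(p^2-1)/12.
\end{equation}

The ring $\cV_\al$ contains $E_2$, $E_4$ and $E_6$. Since $p\ge7$, it
contains $z$ and $H(4;z)$ as well, by \eqref{eq:z} and \eqref{eq:G}.
Lemma~\ref{lem:Cohen}(i) then gives $\cV_\al=\cC_z(k_\al)$. By
Lemma~\ref{lem:basic}(iii), the number \eqref{eq:kal} is an upper bound
for $d_\al(H(4;z))$.

For the lower bound, suppose that $H(4;z)$ modulo $p^\al$ lies in
$\cC=\cC_z(k)$ for some finite extension $k$ of $\Fp(z)$. By
Lemma~\ref{lem:basic}, the ring $\cC$ is stable under $d/dz$. With
$G=z+H(4;z)$, it therefore contains
$$E_2=G',\qquad E_4=E_2^2-288z,\qquad E_6=2160G-5E_2^3+6E_2E_4,$$
and hence also $j$ and $\omega$. The field $k$ has transcendence degree
one and is finitely generated, so it is finite over $\Fp(\bar\jmath)$.
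Now we apply Lemma~\ref{lem:Cohen} with $\xi=j$. Part (i) gives
$\cC=\cC_j(k)$ and $\cV_\al=\cC_j(k_\al)$. Part (ii) gives
$\omega\in\cC_j(k\cap k_\al)$. By part (iii), every $a\in\Gamma_\al$
which fixes $k\cap k_\al$ also fixes $\omega$, and is thus trivial. It
follows that $k\supseteq k_\al$, so that the degree of $k$ is at least
\eqref{eq:kal}.
\end{proof}

\begin{example}
For $p=7,11,13,17,19$, the degrees modulo $p$ are $4,10,14,24,30$. Modulo
$7$, we have $E_6\equiv1$ and $E_2\equiv E_4^2$. Equations \eqref{eq:z}
and \eqref{eq:G} then yield
$$H(4;z)\equiv3X^6+2X^3+2-z\pmod7,$$
where $X$ is the power series with $X^4-X=z$ and $X(0)=1$. The least
degree of an algebraic series congruent to $H(4;z)$ is $28$ modulo $49$,
and $196$ modulo $343$.
\end{example}

\begin{remark}
Lemma~\ref{lem:Chazy} also shows that $H(4;z)$ is not D-finite, as was
expected in \cite{BoMa}, so that it is not a diagonal. Indeed, put
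$W=10G-6zE_2$. The series $z$, $E_2$ and $W$ generate $\Q[E_2,E_4,E_6]$,
and are therefore algebraically independent. We have $G''=96z/W$ and
$W'=4E_2-576z^2/W$. By induction, $G^{(n)}$ has a pole of exact order
$2n-3$ along $W=0$ for $n\ge2$. Moreover, $G$ and $G'$ are polynomials in
$z,E_2,W$ which are linearly independent over $\Q(z)$. So there is no
linear relation over $\Q(z)$ among the derivatives of~$G$.
\end{remark}

\end{document}
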